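\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\def\CC{{\mathbb C}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\fc{{\mathfrak c}}
\def\fa{{\mathfrak a}}
\def\fd{{\mathfrak d}}
\def\fs{{\mathfrak s}}
\def\gl{{\mathfrak{gl}}}
\def\bbf{{\mathbf f}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

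\title[Polyvector Fields on Milnor Algebras]{Polyvector Fields and Hypersurface Singularities:\\ Noncommutative Rigidity of Milnor Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the differential forms of a standard graded Artinian complete intersection vanish above its socle degree. Equivalently, such an algebra has no polyvector fields of negative degree. For the Milnor algebra of a nondegenerate form of degree $d\ge 5$ in any number of variables, we also find all polyvector fields of degree zero: they form the exterior algebra on the Euler fields of the Sebastiani--Thom summands. It follows that every filtered associative deformation of the Milnor algebra is commutative, and that all nearby graded associative algebras are commutative precisely when the form is not a direct sum.
\end{abstract}

\maketitle

\section{Introduction}

Let $S:=\CC[x_1,\dots,x_n]$ with $n\ge 2$, and let $f\in S_d$ be a form of degree $d\ge3$ that is nondegenerate, i.e., has an isolated critical point at the origin. By the Mather--Yau theorem \cite{MY}, the Milnor algebra
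$$M(f):=S/(f_{x_1},\dots,f_{x_n})$$
determines $f$ up to linear equivalence. Eastwood and Isaev \cite{EI} proposed to read off the invariants of $f$ from the associated form $A(f)$, which is a Macaulay inverse system for $M(f)$. Alper and Isaev \cite{AI} carried this out for binary forms by regarding $M(f)$ as a member of a larger family. That family consists of all complete intersections of $n$ forms of degree $d-1$, and it is parametrized by the open subset $\Gr(n,S_{d-1})_{\Res}$ of the Grassmannian where the resultant is nonzero. For arbitrary $n$, its geometric invariant theory was worked out by Fedorchuk and Isaev \cite{FI}.

This family accounts for all small deformations of $M(f)$ as a commutative graded algebra. The present paper is about the position of $M(f)$ among all associative algebras.

\begin{question}\label{Q:main}
Can $M(f)$ be deformed to a noncommutative graded or filtered algebra?
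\end{question}

As always in deformation theory \cite{G}, the leading term of the commutator in such a deformation is a bivector field. It has degree zero in the graded case and negative degree in the filtered case. We are thus led to the graded modules
$$P^p(M):=\Hom_M(\Omega^p_M,M)$$
of $p$-vector fields on a graded algebra $M$. The case $p=1$ has received much attention. The absence of derivations of negative degree is elementary for standard gradings. For weighted gradings it was conjectured by Yau for Milnor algebras and by Halperin for Artinian complete intersections, and proofs have recently been given in \cite{CLYZ} and \cite{Ma}. These results do not settle the case $p\ge2$, even for standard gradings, since contracting a $p$-vector field to a derivation raises its degree by at least $p-1$.

We say that $f$ is a \emph{direct sum of $s$ forms} if, in suitable linear coordinates, it is a sum of $s$ nonzero forms in disjoint sets of variables. Each summand has an Euler field $\sum x_j\partial/\partial x_j$, the sum being taken over its variables. Our main result is:

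\begin{theorem}\label{T:main}
Let $f\in S_d$ be nondegenerate and $p\ge1$.
\begin{enumerate}
\item[\rm(1)] There are no nonzero $p$-vector fields of negative degree on $M(f)$. The same holds for the quotient of $S$ by any regular sequence of $n$ forms of arbitrary degrees.
\item[\rm(2)] Let $d\ge5$. Write $f$ as a direct sum of $s$ forms with $s$ maximal, and let $E_1,\dots,E_s$ be the Euler fields of the summands. Then the products $E_{i_1}\wedge\dots\wedge E_{i_p}$ with $i_1<\dots<i_p$ form a basis of the space of $p$-vector fields of degree zero on $M(f)$.
\end{enumerate}
\end{theorem}

In dual terms, Macaulay's bound $n(d-2)$ for the top degree of $M(f)$ holds for the entire de Rham algebra $\Omega^\bullet_{M(f)}$. Moreover, for $d\ge 5$ the component of $\Omega^p_{M(f)}$ of that degree has dimension $\binom sp$.

Theorem \ref{T:main} leads to an answer to Question \ref{Q:main}. Let $\Alg$ denote the affine scheme of all graded associative unital multiplications on the graded vector space underlying $M(f)$.

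\begin{theorem}\label{T:def}
Let $f\in S_d$ be nondegenerate.
\begin{enumerate}
\item[\rm(1)] Every associative algebra with an increasing filtration whose associated graded algebra is $M(f)$ is commutative.
\item[\rm(2)] Let $d\ge5$. The points of $\Alg$ in some neighborhood of $M(f)$ are all commutative if and only if $f$ is not a direct sum of two forms. In this case, near $M(f)$ the moduli stack of graded associative algebras coincides with $[\Gr(n,S_{d-1})_{\Res}/\GL_n]$, and in particular it is smooth.
\end{enumerate}
\end{theorem}

The earlier work closest to Theorem \ref{T:main}(1) is the theorem of Scheja and Storch \cite{SS} that the Jacobian determinant generates the socle of an Artinian complete intersection. Proposition \ref{P:minors} extends its graded case to minors of every size. For coinvariant algebras of finite groups, related degree bounds were studied in \cite{KS} and \cite{SW}. The case $p=1$ of Theorem \ref{T:main}(2) is well known and goes back to Harrison \cite{H}.

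Our results have the following limits. Theorem \ref{T:main}(2) is false for $d=3$ (Example \ref{E:cubic}), and we leave the case $d=4$ open. For weighted gradings we obtain only Corollary \ref{C:order}, which falls short of an analogue of Halperin's conjecture for $p\ge2$. We also make no progress on the best-known open problem about these algebras, the Lefschetz conjecture (see \cite{BMMN}).

\medskip
\noindent{\bf Sketch of the proof of Theorem \ref{T:main}.}
Let $M=S/(f_1,\dots,f_n)$ be an Artinian complete intersection with maximal ideal $\fm$. When the $f_i$ have a common degree $e$, let $W$ be their span. We show that:
\begin{enumerate}
\item[(a)] the annihilator of $\fm^p$ lies in the ideal of minors of size $n-p+1$ of the Jacobian matrix, and hence annihilates $\Omega^p_M$;
\item[(b)] a $p$-vector field of degree zero on $M$ is determined by a polynomial $p$-vector field on the vector space $W$, and the latter is tangent to the $\GL_n$-orbits of the members of $W$;
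\item[(c)] for $e\ge4$, the lift of this field to a function with values in $\bigwedge^p\gl_n$ has no poles.
\end{enumerate}
Step (a) is Proposition \ref{P:minors}, and it gives part (1). Step (b) is Proposition \ref{P:symbol}. Step (c) rests on Lemma \ref{L:key}, which controls the infinitesimal automorphisms that members of $W$ acquire in codimension one. The lift in (c) is homogeneous of degree zero and is therefore constant, which gives part (2).

\section{Polyvector fields: definition and properties}

\subsection{Complete intersections}\label{SS:ci}
Let $\bbf=(f_1,\dots,f_n)$ be a regular sequence of forms of positive degrees $d_1,\dots,d_n$. Set $M:=S/(\bbf)$, and let $\fm\subseteq M$ be the maximal ideal. We use the following standard facts (see \cite[Ch.~21]{E} and \cite{SS}). The morphism $\bbf\colon\CC^n\to\CC^n$ is finite. The algebra $M$ is Gorenstein with socle in degree $N:=\sum(d_i-1)$, so that
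$$0:(0:\fa)=\fa\quad\text{for every ideal }\fa\subseteq M.$$
If $f_i=\sum_j b_{ij}x_j$ with $b_{ij}\in S$, then $\det(b_{ij})$ spans the socle of $M$. Apart from the formula for $N$, all of this remains true when the variables have arbitrary positive weights and the $f_i$ are weighted homogeneous.

\subsection{Differential forms and polyvector fields}
The algebra $\Omega^\bullet_M$ is the quotient of the exterior algebra over $M$ on $dx_1,\dots,dx_n$ by the ideal generated by $df_1,\dots,df_n$. We grade it by setting $\deg dx_j=1$. Let $T$ be the vector space with basis $\partial_j:=\partial/\partial x_j$. Then $P^p(M)$ consists of the elements
$$\pi=\sum_{|I|=p}a_I\partial_I\in M\otimes\textstyle\bigwedge^pT$$
whose contraction with each $df_i$ is zero. Equivalently, $\pi$ is an alternating $p$-linear map $M^p\to M$ that is a derivation in each argument. The field $\pi$ has degree $j$ if all $a_I$ have degree $j+p$. Gorenstein duality gives
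\begin{equation}\label{E:dual}
P^p(M)_j\cong\big((\Omega^p_M)_{N-j}\big)^\vee .
\end{equation}

\subsection{Derivations of degree zero}\label{SS:der}
Let $\gl:=S_1\otimes T$ be the space of linear vector fields. Suppose that all $f_i$ have the same degree $e\ge2$, and set $W:=\langle f_1,\dots,f_n\rangle$. Then $P^1(M)_0$ is identified with
$$\fd:=\{\theta\in\gl\mid\theta W\subseteq W\}.$$
If $g$ is a nondegenerate form of degree at least $3$, its partial derivatives form a regular sequence of degree at least $2$ and so have no linear syzygies. Thus, over any field containing $\CC$,
\begin{equation}\label{E:inj}
\text{the map }\theta\mapsto\theta g\text{ is injective on }\gl .
\end{equation}
The next lemma is known. We recall the proof, which uses the center of a form introduced in \cite{H}.

\begin{lemma}\label{L:harrison}
For $M=M(f)$ with $d\ge 3$, the Euler fields $E_1,\dots,E_s$ of a direct sum decomposition of $f$ with $s$ maximal form a basis of $\fd$.
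\end{lemma}

\begin{proof}
The $E_i$ are linearly independent elements of $\fd$, so it suffices to show $\dim\fd\le s$. Let $\Theta$ be the symmetric $d$-linear form of $f$. Let $\mathcal Z$ be the space of endomorphisms $X$ of $\CC^n$ that satisfy $\Theta(Xu,v,\dots)=\Theta(u,Xv,\dots)$.

For $\theta\in\fd$ and $u\in\CC^n$, we have $\partial_u(\theta f)=\theta(\partial_uf)+[\partial_u,\theta]f\in W$. Hence $\partial_u(\theta f)=\partial_{Xu}f$ for a unique endomorphism $X$, and $X$ lies in $\mathcal Z$. By \eqref{E:inj}, this embeds $\fd$ in $\mathcal Z$.

For $X,Y\in\mathcal Z$ we compute
$$\Theta(XYu,v,w,\dots)=\Theta(u,Xv,Yw,\dots)=\Theta(YXu,v,w,\dots).$$
It follows that $XY=YX\in\mathcal Z$, so $\mathcal Z$ is a commutative algebra. If $X\in\mathcal Z$ and $X^2=0$, then $\Theta(Xu,Xu,\dots)=0$. Thus every $Xu$ is a critical point of $f$, and $X=0$. Therefore $\mathcal Z\cong\CC^r$ for some $r$. Its primitive idempotents decompose $f$ into a direct sum of $r$ forms, whence $r\le s$.
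\end{proof}

\begin{example}\label{E:cubic}
Let $f=x^3+y^3+z^3+3txyz$ with $t$ general. Then $f$ is nondegenerate and is not a direct sum. Consider the bracket
$$\{x,y\}=xy,\qquad\{y,z\}=yz,\qquad\{z,x\}=zx.$$
The six monomials of the type $x^2y$ vanish in $M(f)$, since the socle is fixed by the symmetry $\operatorname{diag}(1,\omega,\omega^2)$, where $\omega$ is a primitive cube root of unity. We have $\{x^2+tyz,x\}=0$, and the brackets of $x^2+tyz$ with $y$ and $z$ are combinations of such monomials. By cyclic symmetry, the bracket defines a nonzero element of $P^2(M(f))_0$.
\end{example}

\section{The minors of the Jacobian matrix}

In this section, we allow $x_j$ to have any positive weight $w_j$, with $f_i$ weighted homogeneous of degree $d_i$. Denote by $I_k\subseteq M$ the ideal generated by the $k\times k$ minors of $\Jac(\bbf)=(\partial_jf_i)$.

\subsection{A Bezoutian adapted to the Jacobian matrix}
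We use the Bezoutian duality of \cite{SS}, with a particular choice of the Bezoutian matrix.

\begin{proposition}\label{P:minors}
For $1\le p\le n$, one has $(0:\fm^p)\subseteq I_{n-p+1}$.
\end{proposition}

\begin{proof}
Set $b_{ij}:=(w_j/d_i)\,\partial_jf_i$, so that $f_i=\sum_jb_{ij}x_j$ by Euler's identity. Introduce a second set of variables $y$, and let $u_j:=x_j-y_j$. The polynomial
$$f_i(x)-f_i(y)-\sum_jb_{ij}(x)u_j$$
vanishes both for $y=0$ and for $u=0$. When it is written in the coordinates $(y,u)$, each of its monomials is therefore divisible by some $y_k$ and by some $u_j$. Hence
$$f_i(x)-f_i(y)=\sum_j\big(b_{ij}(x)+c_{ij}(x,y)\big)u_j,\qquad c_{ij}\in(y_1,\dots,y_n).$$

Let $\Delta$ be the image of $\det(b_{ij}+c_{ij})$ in $M\otimes M=\CC[x,y]/(\bbf(x),\bbf(y))$. By Cramer's rule, $u_j\Delta=0$ for all $j$, so $(a\otimes1)\Delta=(1\otimes a)\Delta$ for all $a\in M$. Consequently, the map
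$$\varphi\colon M^\vee\to M,\qquad\lambda\mapsto(\id\otimes\lambda)(\Delta)$$
is $M$-linear. The socle of the module $M^\vee$ is spanned by evaluation at the origin, which $\varphi$ sends to $\det(b_{ij})\ne0$. Thus $\varphi$ is injective, and hence an isomorphism. In particular, $(0:\fm^p)$ is the image under $\varphi$ of the space of functionals that vanish on $\fm^p$.

Now expand $\det(b_{ij}+c_{ij})$ by multilinearity in the rows. Each resulting determinant has either at least $n-p+1$ rows from $(b_{ij})$ or at least $p$ rows from $(c_{ij})$. Therefore
$$\Delta\in I_{n-p+1}\otimes M+M\otimes\fm^p,$$
and $\varphi(\lambda)\in I_{n-p+1}$ whenever $\lambda$ vanishes on $\fm^p$.
\end{proof}

\begin{remark}
For $M=M(f)$, the proposition is a property of the associated form. Namely, for $0\le r<n$, no nonzero linear combination of partial derivatives of $A(f)$ of order $r$ is apolar to all minors of size $n-r$ of the Hessian matrix of $f$.
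\end{remark}

\subsection{Vanishing in negative degrees}

\begin{corollary}\label{C:order}
Every $p$-vector field on $M$ takes its values in $\fm^p$.
\end{corollary}

\begin{proof}
We may assume $p\le n$. The ideal $I_{n-p+1}$ annihilates $\Omega^p_M$. This is a general property of Fitting ideals (cf.~\cite{BE}), and it can be seen as follows. Set $k:=n-p+1$ and let $|I|=p$. The form
$$df_{i_1}\wedge\dots\wedge df_{i_k}\wedge dx_I$$
on $\CC^n$ is an $(n+1)$-form and is thus zero. Contracting it with $\partial_{j_1},\dots,\partial_{j_k}$ shows that the product of $dx_I$ and the corresponding minor lies in the ideal generated by the $df_i$.

By Proposition \ref{P:minors}, the image of any homomorphism $\Omega^p_M\to M$ is therefore contained in $0:(0:\fm^p)=\fm^p$.
\end{proof}

For the standard grading, $\fm^p$ is the sum of the components of degree at least $p$. Together with \eqref{E:dual}, this gives:

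\begin{corollary}\label{C:negative}
If all $w_j$ equal $1$, then $P^p(M)_j=0$ for $j<0$, and $(\Omega^p_M)_j=0$ for $j>N$.
\end{corollary}

\section{Interpretation of polyvector fields via the linear system}\label{S:system}

In this section and the next, the grading is standard and $f_1,\dots,f_n$ have the same degree $e\ge4$. Let $Z:=\CC[z_1,\dots,z_n]$ be the coordinate ring of $W$, let $L$ be its field of fractions, and let
$$f_z:=z_1f_1+\dots+z_nf_n$$
be the universal member of $W$.

\subsection{The critical locus of the universal member}
We need the following standard consequence of generic smoothness.

\begin{lemma}\label{L:sard}
The set $\Sigma\subseteq\CC^n\times W$ defined by $\partial_1f_z=\dots=\partial_nf_z=0$ has dimension at most $n$. In particular, $\partial_1f_z,\dots,\partial_nf_z$ is a regular sequence in $S\otimes Z$.
\end{lemma}

\begin{proof}
Let $Y\subseteq\CC^n$ be an irreducible locally closed subset on which $\Jac(\bbf)$ has constant rank $\rho$. Since $\bbf|_Y$ has finite fibers, its differential is injective at a general point, so $\dim Y\le\rho$. The fiber of $\Sigma$ over a point of $Y$ is a vector space of dimension $n-\rho$. Thus the part of $\Sigma$ lying over $Y$ has dimension at most $n$, and finitely many such sets $Y$ cover $\CC^n$.
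\end{proof}

Projecting $\Sigma$ to $W$, we see that $f_z$ is nondegenerate over $L$. By \eqref{E:inj}, the map
$$\mu\colon\gl\otimes L\to S_e\otimes L,\qquad\theta\mapsto\theta f_z$$
is then injective. We also see that at the generic point of any prime divisor in $W$, the affine critical locus of $f_z$ has dimension at most $1$.

\subsection{The symbol of a polyvector field}
Consider the exterior algebra on $T\oplus W$ with coefficients in $S\otimes Z$. It carries two odd $S\otimes Z$-linear derivations $\iota$ and $\kappa$, given on generators by
$$\iota(\partial_j)=\partial_jf_z,\qquad\iota|_W=0,\qquad\kappa|_T=0,\qquad\kappa(w)=w\in S_e\ \text{ for }w\in W.$$
They anticommute, and both are Koszul differentials of regular sequences. Hence $\iota$ is exact in positive exterior degree in $T$, and $\kappa$ is exact in positive exterior degree in $W$. Set $D:=\iota-\kappa$.

Fix $p\ge1$. By a \emph{cycle} we mean a sum
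$$\Pi=\pi_0+\dots+\pi_p,\qquad\pi_b\in S_{p-b}\otimes Z_b\otimes\textstyle\bigwedge^{p-b}T\otimes\bigwedge^bW,$$
such that $D\Pi=0$, that is, $\iota\pi_b=\kappa\pi_{b+1}$ for $0\le b<p$.

\begin{proposition}\label{P:symbol}
Every $\pi\in P^p(M)_0$ is the reduction modulo $(\bbf)$ of the term $\pi_0$ of a cycle. The term $\pi_p$ depends only on $\pi$, and the resulting linear map
$$\sigma\colon P^p(M)_0\to Z_p\otimes\textstyle\bigwedge^pW,\qquad\pi\mapsto\pi_p$$
is injective. For $\theta_1,\dots,\theta_p\in\fd$, one has
\begin{equation}\label{E:product}
\sigma(\theta_1\wedge\dots\wedge\theta_p)=\mu(\theta_1)\wedge\dots\wedge\mu(\theta_p).
\end{equation}
\end{proposition}

\begin{proof}
Lift $\pi$ to $\pi_0\in S_p\otimes\bigwedge^pT$. The coefficients of $\iota\pi_0$ lie in $(\bbf)$, so $\iota\pi_0=\kappa\pi_1$ for some $\pi_1$. If $\pi_b$ with $b\ge1$ has been found, then $\kappa\iota\pi_b=-\iota\iota\pi_{b-1}=0$, so $\iota\pi_b=\kappa\pi_{b+1}$ for some $\pi_{b+1}$. Since $\iota$ and $\kappa$ raise the degree in $x$ by $e-1$ and $e$, respectively, the $\pi_b$ can be taken of the stated degrees. This produces a cycle.

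To see that $\sigma$ is well-defined and injective, we must show that a cycle satisfies $\pi_0\equiv0\bmod(\bbf)$ if and only if $\pi_p=0$.

Suppose that $\pi_0\equiv0\bmod(\bbf)$. We remove the terms $\pi_0,\dots,\pi_{p-1}$ one at a time. Once the terms preceding $\pi_b$ are zero, we can write $\pi_b=\kappa\rho_b$. For $b=0$ this is our assumption, and for $b>0$ it follows from $\kappa\pi_b=0$. Adding $D\rho_b$ to $\Pi$ removes $\pi_b$ and changes only $\pi_{b+1}$ otherwise. As $\rho_b$ has degree $p-b-e$ in $x$, we have $\rho_{p-1}=\rho_p=0$. Thus $\pi_p$ is never changed, and $\pi_p=\kappa\rho_p=0$.

Conversely, suppose that $\pi_p=0$ and $\Pi\ne0$, and let $b<p$ be the largest index with $\pi_b\neq0$. Then $\iota\pi_b=0$, so $\pi_b=\iota\rho$, where $\rho$ has degree $b-1$ in $z$. In particular, $b\ge1$. Subtracting $D\rho$ removes $\pi_b$ and adds $\kappa\rho$ to $\pi_{b-1}$. This does not affect $\pi_0$ modulo $(\bbf)$. After finitely many steps we reach the zero cycle, so $\pi_0\equiv0\bmod(\bbf)$.

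Finally, for $\theta\in\fd$ we have $\mu(\theta)\in Z_1\otimes W$ and $D(\theta+\mu(\theta))=0$. Hence the product of the elements $\theta_i+\mu(\theta_i)$ is a cycle, which proves \eqref{E:product}.
\end{proof}

We record the last equation of a cycle in a convenient form. For a free module $U$, let $\delta\colon\bigwedge^pU\to U\otimes\bigwedge^{p-1}U$ be the comultiplication
$$u_1\wedge\dots\wedge u_p\mapsto\sum_i(-1)^{i-1}u_i\otimes u_1\wedge\dots\wedge\widehat{u_i}\wedge\dots\wedge u_p .$$
The term $\pi_{p-1}$ lies in $\gl\otimes Z\otimes\bigwedge^{p-1}W$, and the equation $\iota\pi_{p-1}=\kappa\pi_p$ reads
\begin{equation}\label{E:last}
(\mu\otimes\id)(\pi_{p-1})=\delta(\sigma(\pi)).
\end{equation}

\section{Degenerations in codimension one and the proof of Theorem \ref{T:main}}

\subsection{Infinitesimal automorphisms along a divisor}
Let $h\in Z$ be an irreducible polynomial, $R:=Z_{(h)}$ the corresponding discrete valuation ring, and $k$ its residue field. Set
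$$K:=\{\theta\in\gl\otimes L\mid\theta f_z\in W\otimes L\},\qquad K_R:=K\cap(\gl\otimes R).$$
The module $K_R$ is a direct summand of $\gl\otimes R$, and $\mu$ restricts to an injective homomorphism $K_R\to W\otimes R$.

\begin{lemma}\label{L:key}
The kernel $\fs$ of the induced map $K_R\otimes k\to W\otimes k$ has dimension at most $1$.
\end{lemma}

\begin{proof}
Let $g\in W\otimes k$ be the reduction of $f_z$, and set $J:=\{\theta g\mid\theta\in\gl\otimes k\}$. We regard $\fs$ as a subspace of $\gl\otimes k$. Its elements annihilate $g$.

Lift $\theta\in\fs$ to $\tilde\theta\in K_R$. Then $\tilde\theta f_z=h\tilde u$ with $\tilde u\in W\otimes R$. Differentiating with respect to $z_i$ gives
$$\tilde\theta f_i+\frac{\partial\tilde\theta}{\partial z_i}f_z=\frac{\partial h}{\partial z_i}\tilde u+h\frac{\partial\tilde u}{\partial z_i}.$$
Reducing modulo $h$, we find that for every $\theta\in\fs$ there exists $u\in W\otimes k$ with
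\begin{equation}\label{E:rankone}
\theta(W\otimes k)\subseteq ku+J.
\end{equation}

Suppose that $\theta_1,\theta_2\in\fs$ are linearly independent. We first show that $g$ defines a cone, by an argument of the kind used in \cite{dPW}. The bivector $\theta_1\wedge\theta_2$ is a cycle in the Koszul complex of $\partial_1g,\dots,\partial_ng$. By Lemma \ref{L:sard}, these $n$ forms generate an ideal of height at least $n-1$, so the second Koszul homology vanishes. But $\theta_1\wedge\theta_2$ has quadratic coefficients, while a nonzero boundary has coefficients of degree at least $e-1\ge3$. Hence $\theta_1\wedge\theta_2=0$. Two linearly independent linear vector fields that are proportional over $k(x)$ have the form $\ell_1v$ and $\ell_2v$, where $v$ is a constant vector field and $\ell_1,\ell_2$ are independent linear forms.

Choose coordinates over $k$ in which $v=\partial_n$. Then $g$ does not involve $x_n$. Also, $\fs$ contains a field $\theta=\ell\,\partial_n$, where $\ell\ne0$ is a linear form not involving $x_n$. Every element of $J$ has degree at most $1$ in $x_n$, and $\theta J\subseteq J$.

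Since $W$ has no base points, there exists $w\in W\otimes k$ of degree $e$ in $x_n$. The form $\theta w$ has degree $e-1$ in $x_n$, so it is not in $J$. By \eqref{E:rankone}, the space $ku+J$ is equal to $k\,\theta w+J$, and it is stable under $\theta$. Therefore
$$\theta^2w\in k\,\theta w+J.$$
Each element of the right-hand side has degree $e-1$ or degree at most $1$ in $x_n$. However, $\theta^2w$ has degree exactly $e-2\ge2$ in $x_n$, which is a contradiction.
\end{proof}

\subsection{Polyvector fields of degree zero}

\begin{proposition}\label{P:zero}
Let $M$ be the quotient of $S$ by a regular sequence of $n$ forms of the same degree $e\ge4$. Then the natural map $\bigwedge^p\fd\to P^p(M)_0$ is an isomorphism for all $p\ge1$.
\end{proposition}

\begin{proof}
Injectivity follows from \eqref{E:product} and the injectivity of $\mu$. To prove surjectivity, let $\pi\in P^p(M)_0$ and choose a cycle as in Proposition \ref{P:symbol}.

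Recall that for a subspace $U'$ of a vector space $U$, an element $c\in\bigwedge^pU$ lies in $\bigwedge^pU'$ if and only if $\delta c\in U'\otimes\bigwedge^{p-1}U$. By \eqref{E:last}, we have $\pi_{p-1}\in K\otimes\bigwedge^{p-1}W$ and $\delta(\sigma(\pi))\in\mu(K)\otimes\bigwedge^{p-1}W$. Hence there is a unique $\tau\in\bigwedge^p_LK\subseteq\bigwedge^p\gl\otimes L$ with
\begin{equation}\label{E:tau}
\sigma(\pi)=(\textstyle\bigwedge^p\mu)(\tau).
\end{equation}
Apply $\delta$ to this equation and compare with \eqref{E:last}. Since $\mu$ is injective, we obtain
\begin{equation}\label{E:regular}
(\id\otimes\textstyle\bigwedge^{p-1}\mu)(\delta\tau)=\pi_{p-1}.
\end{equation}

We claim that $\tau$ has no poles. Let $h$ and $R$ be as above. By Lemma \ref{L:key} and the theory of elementary divisors, there are bases $\theta_1,\dots,\theta_r$ of $K_R$ and $v_1,\dots,v_n$ of $W\otimes R$ such that
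$$\mu(\theta_i)=v_i\ \text{ for }i<r,\qquad\mu(\theta_r)=h^mv_r\ \text{ for some }m\ge0.$$
Write $\tau=\sum_Ia_I\theta_I$ with $a_I\in L$, where $I$ runs over the $p$-element subsets of $\{1,\dots,r\}$. Fix $I$ and let $i$ be its largest element. As $r\notin I\setminus\{i\}$, the coefficient of $\theta_i\otimes v_{I\setminus\{i\}}$ on the left-hand side of \eqref{E:regular} is $\pm a_I$. The right-hand side is polynomial in $z$, so it lies in $K_R\otimes\bigwedge^{p-1}W$. Thus $a_I\in R$ for every $I$. Since $h$ was arbitrary, $\tau\in\bigwedge^p\gl\otimes Z$.

Both $\sigma(\pi)$ and the injective map $\bigwedge^p\mu$ are homogeneous of degree $p$ in $z$. By \eqref{E:tau}, the polynomial $\tau$ is then homogeneous of degree zero, so $\tau\in\bigwedge^p\gl$. The contractions of $\tau$ with elements of $\bigwedge^{p-1}\gl^\vee$ lie in $K\cap\gl=\fd$, whence $\tau\in\bigwedge^p\fd$. By \eqref{E:product} and \eqref{E:tau}, the polyvector field defined by $\tau$ has the same image under $\sigma$ as $\pi$. As $\sigma$ is injective, the two fields coincide.
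\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{T:main}}]
Part (1) is Corollary \ref{C:negative}. Part (2) follows from Lemma \ref{L:harrison} and Proposition \ref{P:zero} with $e=d-1$.
\end{proof}

\section{Associative deformations and the proof of Theorem \ref{T:def}}

\subsection{Filtered deformations}

\begin{proposition}\label{P:filtered}
Let $B$ be an associative algebra with an exhaustive filtration $0=F_{-1}\subseteq F_0\subseteq F_1\subseteq\cdots$ such that $F_aF_b\subseteq F_{a+b}$. If the associated graded algebra $M$ is a standard graded Artinian complete intersection, then $B$ is commutative.
\end{proposition}

\begin{proof}
Suppose that $B$ is not commutative. As $M$ is commutative, there is a largest integer $j\ge1$ such that $[F_a,F_b]\subseteq F_{a+b-j}$ for all $a,b$. The commutator then induces a nonzero alternating bilinear map $M\times M\to M$ of degree $-j$. The identity $[u,vw]=[u,v]w+v[u,w]$ shows that it is a derivation in each argument. This contradicts Corollary \ref{C:negative}.
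\end{proof}

\begin{remark}
The proofs of Corollary \ref{C:negative} and Proposition \ref{P:filtered} work over any field in which the degrees $d_i$ are invertible. Some such hypothesis is necessary. In characteristic $\ell$, the restricted enveloping algebra of any $n$-dimensional restricted Lie algebra has associated graded algebra defined by $x_1^\ell,\dots,x_n^\ell$.
\end{remark}

\subsection{Graded deformations}
Let $M$ be the quotient of $S$ by a regular sequence of $n$ forms of degree $e\ge2$, and let $U=\bigoplus U_i$ be its underlying graded vector space. Let $\Alg$ be the affine scheme of graded associative multiplications on $U$ with unit $1\in U_0$. The moduli stack of graded associative algebras with the Hilbert function of $M$ is $[\Alg/\prod_{i\ge1}\GL(U_i)]$.

\begin{proposition}\label{P:open}
If $P^2(M)_0=0$, then the universal algebra is commutative over an open subscheme of $\Alg$ containing $M$. Moreover, an open neighborhood of $M$ in the moduli stack of graded associative algebras is isomorphic to an open substack of $[\Gr(n,S_e)_{\Res}/\GL_n]$.
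\end{proposition}

\begin{proof}
Let $(\mathcal O,\fn)$ be the local ring of $\Alg$ at $M$. Let $\fc\subseteq\fn$ be the ideal generated by the coordinates of all commutators in the universal algebra $U\otimes\mathcal O$. Modulo $\fn\fc$, the commutator induces an alternating map
$$M\times M\to M\otimes(\fc/\fn\fc)$$
that has degree zero and is a derivation in each argument. By assumption it vanishes, so $\fc=\fn\fc$. Nakayama's lemma gives $\fc=0$, which is the first statement.

Consider now the open substack on which the commutator ideal is zero, the algebra is generated in degree one, and the relations of degree $e$ have nonzero resultant. It contains $M$. For a family $\mathcal B$ in this substack, the kernel $\mathcal W$ of $\Sym^e\mathcal B_1\to\mathcal B_e$ is a subbundle of rank $n$. The map $\Sym(\mathcal B_1)/(\mathcal W)\to\mathcal B$ is a surjection of vector bundles of the same rank $e^n$, and hence an isomorphism. Thus $\mathcal B\mapsto(\mathcal B_1,\mathcal W)$ identifies our substack with its preimage in $[\Gr(n,S_e)_{\Res}/\GL_n]$, which is open.
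\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{T:def}}]
Part (1) is a case of Proposition \ref{P:filtered}. Let $d\ge5$. If $f$ is not a direct sum, then $P^2(M(f))_0=0$ by Theorem \ref{T:main}, and Proposition \ref{P:open} applies.

If $f=f'+f''$ is a direct sum, then $M(f)=M(f')\otimes M(f'')$. For $q\in\CC^*$, the rule
$$(a\otimes b)(a'\otimes b'):=q^{\deg b\,\deg a'}\,aa'\otimes bb'$$
defines a graded associative multiplication. It is that of $M(f)$ for $q=1$ and is noncommutative for $q\ne1$.
\end{proof}

\end{document}
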